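\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The solvable radical of a noetherian group]
{A solvable analogue of Baer's theorem for noetherian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Baer, an element of a noetherian group lies in the nilpotent radical if and only if every two of its conjugates generate a nilpotent subgroup. We prove the solvable analogue in the same generality: an element of a noetherian group lies in the solvable radical if and only if every four of its conjugates generate a solvable subgroup. The number four is best possible. This was known for finite groups, and for linear groups by reduction to finite quotients, whereas a noetherian group may be infinite and simple. We also show that a noetherian group is solvable, or polycyclic-by-finite, as soon as all its three-generator subgroups are.
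\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A group $G$ is \emph{noetherian} if all its subgroups are finitely generated. It then has a largest nilpotent normal subgroup $F(G)$ and a largest solvable normal subgroup $R(G)$, its nilpotent and solvable radicals. One says that $g\in G$ is \emph{Engel} if for each $x\in G$ the sequence $[x,g]$, $[[x,g],g],\dots$ reaches $1$. The starting point of the subject is the following theorem.

\begin{theorem}[Baer \cite{Ba}]\label{th:baer}
If $G$ is noetherian, then $F(G)$ is the set of Engel elements of $G$.
\end{theorem}

In particular, $g\in F(G)$ if and only if every two conjugates of $g$ generate a nilpotent subgroup. For finite groups this is the Baer--Suzuki theorem.

Solvable counterparts were first found for finite groups. Thompson \cite{Th} proved that a finite group is solvable if its two-generator subgroups are, and Flavell \cite{Fl} gave a direct proof. Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} showed that $g\in R(G)$ if and only if $\gen{g,x}$ is solvable for all $x\in G$. Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP1} characterized $R(G)$ by the solvability of the subgroups generated by eight conjugates, or by seven commutators, and conjectured that four conjugates suffice. Their conjecture was confirmed in two independent papers.

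\begin{theorem}[\cite{FGG}, \cite{GGKP2}]\label{th:finite}
An element $g$ of a finite group $G$ lies in $R(G)$ if and only if every four conjugates of $g$ generate a solvable subgroup.
\end{theorem}

These results carry over to linear groups by passing to finite quotients \cite{GKPS}, \cite{FGG}. For general infinite groups they lead to problems of Burnside type, see \cite{GPS}. Finite quotients are of no help in the class for which Baer proved his theorem: by the work of Olshanskii and Obraztsov there are infinite simple noetherian groups, and even ones containing finite solvable subgroups of unbounded Fitting height \cite[\S35]{Ol}. To our knowledge, no analogue of Theorem \ref{th:finite} was known for noetherian groups, with any number in place of four. We prove the sharp one.

\begin{theorem}\label{th:main}
An element $g$ of a noetherian group $G$ lies in $R(G)$ if and only if every four conjugates of $g$ generate a solvable subgroup.
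\end{theorem}

\begin{corollary}\label{cor:solv}
A noetherian group is solvable if and only if every four conjugate elements generate a solvable subgroup.
\end{corollary}

The commutator description of \cite{GGKP1} extends as well.

\begin{corollary}\label{cor:comm}
An element $g$ of a noetherian group $G$ lies in $R(G)$ if and only if $\gen{[g,x_1],\dots,[g,x_7]}$ is solvable for all $x_1,\dots,x_7\in G$.
\end{corollary}

The next theorem is in the spirit of Thompson's. It shows that if a noetherian group fails to be polycyclic-by-finite, then three of its elements are already responsible.

\begin{theorem}\label{th:three}
Let $G$ be a noetherian group. If all three-generator subgroups of $G$ are polycyclic-by-finite, then so is $G$. If they are all solvable, then so is $G$.
\end{theorem}

\begin{remark}
Four cannot be replaced by three in Theorem \ref{th:main}, as the transpositions of $S_5$ show. Some finiteness condition is also needed: Golod \cite{Go} constructed infinite finitely generated $p$-groups whose four-generator subgroups are all finite, and such a group is not solvable.
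\end{remark}

\begin{remark}
The classification of finite simple groups enters the proof of Theorem \ref{th:main} only through Theorem \ref{th:finite}, which is applied once. Using \cite[Theorem 3.8]{FGG} instead, one gets a classification-free proof for seven conjugates.
\end{remark}

\begin{question}
Is a noetherian group solvable if all its two-generator subgroups are solvable?
\end{question}

We do not know the answer.

\begin{defn}
A normal subset $C$ of a group is \emph{$4$-solvable} if every four elements of $C$, not necessarily distinct, generate a solvable subgroup.
\end{defn}

Theorem \ref{th:main} is deduced from two statements. The first removes elements of infinite order, and the second reduces what is left to a finite group.

\begin{theorem}\label{th:pairs}
Let $G$ be a noetherian group with $R(G)=1$, and let $C$ be a $4$-solvable normal subset of $G$. Then every two elements of $C$ generate a finite subgroup.
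\end{theorem}

\begin{theorem}\label{th:prime}
Let $G$ be a noetherian group with $R(G)=1$, let $p$ be a prime, and let $C$ be a $4$-solvable normal set of elements of order $p$, closed under taking nontrivial powers. Suppose that $\gen{C\cap N_G(B)}$ is solvable for every solvable subgroup $B\ne1$. Then $C$ is finite.
\end{theorem}

The closest earlier argument is Flavell's proof for seven conjugates in \cite[\S3]{FGG}. It starts from a subgroup of maximal Fitting height, which need not exist here. Instead we exploit the assumption that $C$ is infinite. We fix three elements of $C$ and let the fourth vary. A counting argument (Lemma \ref{lem:count}) then imposes strong restrictions on the subgroup generated by the first three.

Several ingredients are borrowed. The count of complements in Lemma \ref{lem:unbounded} is Flavell's \cite[Lemma 3.5]{FGG}, and Proposition \ref{prop:mod}(i) is a coprime variant of \cite[Lemma 3.4]{FGG}. Proposition \ref{prop:mod}(ii) is a weak form of the theorems of Hall--Higman and Shult \cite{Sh}. Proposition \ref{prop:virtual} adapts the argument of Alperin and Lyons \cite{AL} to commensurability classes. The passage to a section $N_G(B)/B$ is familiar from \cite{HK} and \cite{St}.

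\subsection{Notation and conventions}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Groups act on the right. The cyclic group of order $r$ is denoted by $\mathbb Z_r$, and the Fitting height of a finite solvable group $H$ by $h(H)$.

Solvable noetherian groups are polycyclic. For polycyclic groups we refer to \cite{Se}. The \emph{isolator} of a subgroup $I$ in a finitely generated nilpotent group $N$ is the set of elements having a positive power in $I$. It is a subgroup containing $I$ with finite index. In particular, positive powers of generators of $N$ generate a subgroup of finite index.

We use the standard facts on coprime action \cite[Chapters 5, 6]{Gor}. One of them is that if $E\cong\mathbb Z_r^2$ acts on a finite $r'$-group $K$, then
\begin{equation}\label{eq:gen}
K=\gen{C_K(e): 1\ne e\in E}.
\end{equation}
We also use the Hall--Higman lemma for a finite solvable group $H$, in two forms \cite[\S6.3]{Gor}. The group $H/O_{p',p}(H)$ acts faithfully on the Frattini quotient of $O_{p',p}(H)/O_{p'}(H)$. If $O_p(H)=1$, then $O_{p'}(H)$ contains its centralizer.

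Section \ref{sec:red} derives Theorem \ref{th:main} and its corollaries from Theorems \ref{th:pairs} and \ref{th:prime}. After some preparation in Section \ref{sec:test}, Theorems \ref{th:pairs} and \ref{th:three} are proved in Section \ref{sec:inf}. Sections \ref{sec:count}--\ref{sec:iso} contain the proof of Theorem \ref{th:prime}.

\section{Reduction theorem}\label{sec:red}

Here we take Theorems \ref{th:pairs} and \ref{th:prime} for granted.

\begin{proof}[Proof of Theorem \ref{th:main}]
The condition is clearly necessary. Suppose that $g^G$ is $4$-solvable and $g\notin R(G)$. Factoring out $R(G)$, we may assume that $R(G)=1$. By Theorem \ref{th:pairs}, $g$ has finite order. Replace $g$ by a power of prime order $p$, and let $C$ be the set of conjugates of the nontrivial powers of $g$. This set is $4$-solvable.

Choose a solvable subgroup $B$ maximal subject to
\[
C\cap N_G(B)\not\subseteq R(N_G(B)).
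\]
This is possible because $B=1$ qualifies and $G$ is noetherian. Put $G_1=N_G(B)/B$, and let $C_1$ be the set of nontrivial images in $G_1$ of elements of $C\cap N_G(B)$. Then $C_1$ is a $4$-solvable normal set of elements of order $p$, closed under nontrivial powers, and $C_1\not\subseteq R(G_1)$.

Let $B_1/B$ be a nontrivial solvable subgroup of $G_1$. An element of $C_1$ normalizing $B_1/B$ is the image of an element of $C\cap N_G(B_1)$, and this set lies in $R(N_G(B_1))$ by the choice of $B$. Hence $\gen{C_1\cap N_{G_1}(B_1/B)}$ is solvable. If $R(G_1)\neq1$, the choice $B_1/B=R(G_1)$ would give $C_1\subseteq R(G_1)$. So $R(G_1)=1$.

By Theorem \ref{th:prime}, $C_1$ is finite. By Dietzmann's lemma, $G_0=\gen{C_1}$ is a finite normal subgroup of $G_1$. Theorem \ref{th:finite} now gives $C_1\subseteq R(G_0)\le R(G_1)$, a contradiction.
\end{proof}

Corollary \ref{cor:solv} is immediate.

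\begin{proof}[Proof of Corollary \ref{cor:comm}]
Again only sufficiency needs proof. Let $w=[g,x]$ with $x\in G$. Since $w^t=[g,t]^{-1}[g,xt]$, every subgroup $\gen{w,w^{t_1},w^{t_2},w^{t_3}}$ lies in a subgroup generated by seven commutators $[g,x_i]$, so it is solvable. By Theorem \ref{th:main}, $w\in R(G)$. Thus $g$ is central modulo $R(G)$, and so $g\in R(G)$.
\end{proof}

\section{Testing the nilpotent radical}\label{sec:test}

\begin{lemma}\label{lem:test}
Let $H$ be a polycyclic group and $a,b\in H$. There is a finite set $Y\subseteq a^H\cup b^H$ with the following property. If $u\in\gen{a,b}$ lies in $F(\gen{a,b,y})$ for all $y\in Y$, then $u\in F(H)$.
\end{lemma}

\begin{proof}
Choose a finite generating set for each term $H^{(j)}$ of the derived series. Let $Y$ consist of the elements $a^x$ and $b^x$, where $x$ runs over all these generators.

Let $u$ be as in the statement, and put $V=H^{(j)}/H^{(j+1)}$. For $y\in Y$, let $V_y$ be the image of $\gen{a,b,y}\cap H^{(j)}$ in $V$. It is $u$-invariant, and $u-1$ is nilpotent on it because $u\in F(\gen{a,b,y})$. The sum of the $V_y$ contains the images of $[a,x]$ and $[b,x]$ for all chosen generators $x$ of $H^{(j)}$. Hence it contains $V(a-1)+V(b-1)$, which contains $V(u-1)$. So $u-1$ is nilpotent on $V$ for every $j$. Therefore $u$ is Engel in $H$, and Theorem \ref{th:baer} applies.
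\end{proof}

\begin{prop}\label{prop:test}
Let $G$ be a noetherian group with $R(G)=1$, and let $C$ be a $4$-solvable normal subset. If $a,b\in C$ and $1\ne u\in\gen{a,b}$, then $u\notin F(\gen{a,b,y})$ for some $y\in C$.
\end{prop}

\begin{proof}
Assume the contrary, and let $x\in G$. The group $H=\gen{a,b,a^x,b^x}$ is polycyclic, so $u\in F(H)$ by Lemma \ref{lem:test}. Since $[x,u]=(u^x)^{-1}u\in H$, the sequence $[x,u]$, $[[x,u],u],\dots$ reaches $1$. Thus $u$ is Engel in $G$, and $u\in F(G)=1$.
\end{proof}

We also record a standard form of the normalizer condition.

\begin{lemma}\label{lem:norm}
Let $D$ be a normal subset of a nilpotent group $N$, and let $I$ be a subgroup of $N$ not containing $D$. Then some element of $D\setminus I$ normalizes $D\cap I$.
\end{lemma}

\begin{proof}
Take a series $I=M_0\trianglelefteq\dots\trianglelefteq M_t=N$, and let $j$ be least with $D\cap M_j\not\subseteq I$. Then $M_j$ normalizes $D\cap M_{j-1}=D\cap I$.
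\end{proof}

\section{Elements of infinite order}\label{sec:inf}

For subgroups $X,Y$ of a group, write $X\preceq Y$ if $X\cap Y$ has finite index in $X$. This relation is transitive. If also $Y\preceq X$, the subgroups are \emph{commensurable}. For polycyclic groups with $X\preceq Y$, this happens exactly when their Hirsch lengths agree. In this section ``power'' means ``positive power''.

\begin{lemma}\label{lem:chain}
A noetherian group $G$ has no infinite sequence $N_1\preceq N_2\preceq\cdots$ of torsion-free nilpotent subgroups with strictly increasing Hirsch lengths.
\end{lemma}

\begin{proof}
Suppose there is one. The inclusion $N_i\cap N_{i+1}\to N_{i+1}$ extends to an embedding of the rational Mal'cev completion of $N_i$ into that of $N_{i+1}$. The union of these completions is a torsion-free locally nilpotent group of infinite rank. By a theorem of Mal'cev \cite{Ma}, \cite[Theorem 6.36]{Ro}, a torsion-free locally nilpotent group whose abelian subgroups have finite rank is nilpotent of finite rank. So the union contains a free abelian group of infinite rank.

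A power of each basis element of this abelian group lies in some $N_i$, and any finitely many of them have powers in a common $N_i$. We thus obtain $x_1,x_2,\ldots\in G$ such that, for each $m$, suitable powers of $x_1,\dots,x_m$ form a basis of a free abelian subgroup of $G$.

Since $G$ is noetherian, we can replace each $x_j$ by a power so that $C_G(x_j^n)=C_G(x_j)$ for all $n\ge1$. If $x_i^m$ commutes with $x_j^n$, it then commutes with $x_j$, and so $x_j$ commutes with $x_i$. Hence the $x_j$ generate a free abelian subgroup of infinite rank in $G$, a contradiction.
\end{proof}

The following is a version of Baer's theorem up to finite index.

\begin{prop}\label{prop:virtual}
Let $u$ be an element of infinite order in a noetherian group $G$. Suppose that for each $x\in G$ there is $n\ge1$ such that $\gen{u^n,(u^n)^x}$ is nilpotent. Then $G$ has a nontrivial abelian normal subgroup.
\end{prop}

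\begin{proof}
Let $D$ be the set of conjugates of powers of $u$. Any two elements of $D$ have powers generating a nilpotent group. Let $\mathcal D$ be the set of torsion-free nilpotent subgroups generated by elements of $D$. Call $N\in\mathcal D$ \emph{maximal} if $N\preceq N'\in\mathcal D$ implies $N'\preceq N$. By Lemma \ref{lem:chain}, each member of $\mathcal D$ is $\preceq$ a maximal one. Fix a maximal $N_1$ with $\gen u\preceq N_1$. We claim that every maximal member is commensurable with $N_1$.

If not, choose a maximal $N_2$, not commensurable with $N_1$, for which
\[
I=\gen{D\cap N_1\cap N_2}
\]
has the largest possible Hirsch length. Let $i\in\{1,2\}$. As $N_1$ and $N_2$ are maximal, $I$ has infinite index in $N_i$. So its isolator $I_i$ in $N_i$ does not contain $D\cap N_i$. By Lemma \ref{lem:norm}, some $d_i\in(D\cap N_i)\setminus I_i$ normalizes $D\cap I_i$. Then $d_i$ normalizes $I_i$, which is the isolator of $\gen{D\cap I_i}$. Since $I_i$ has only finitely many subgroups of index $|I_i:I|$, a power of $d_i$ normalizes $I$. No power of $d_i$ lies in $I$.

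Replacing $d_1,d_2$ by powers, we may assume that they normalize $I$ and generate a nilpotent group. Put $J=I\gen{d_1,d_2}$. Both $J/I$ and $I\gen{d_i}\le N_i$ are nilpotent, so $d_i$ is Engel in $J$. As $I\le F(J)$, Theorem \ref{th:baer} shows that $J$ is nilpotent. Suitable powers of its generators generate a member of $\mathcal D$ of finite index in $J$. So $J\preceq N_3$ for some maximal $N_3$.

The group $\gen{D\cap N_1\cap N_3}$ contains a power of $d_1$ and a power of each element of $D\cap N_1\cap N_2$. Its Hirsch length is therefore at least that of $I\gen{d_1}$, which exceeds that of $I$. By the choice of $N_2$, the group $N_3$ is commensurable with $N_1$. But then a power of $d_2$ lies in $D\cap N_1\cap N_2\subseteq I$. This contradiction proves the claim.

In particular, all conjugates of $N_1$ are commensurable. Hence the elements of $G$ that centralize some subgroup of finite index in $N_1$ form a normal subgroup $M$. Being finitely generated, $M$ centralizes a single subgroup $N_0$ of finite index in $N_1$. Now $1\ne Z(N_0)\le Z(M)$, and $Z(M)$ is normal in $G$.
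\end{proof}

\begin{lemma}\label{lem:unip}
Let $H$ be a polycyclic-by-finite group that is not virtually nilpotent. Then $H$ has a torsion-free normal subgroup $U\not\le Z(H)$ with the following property. If $\widetilde H\ge H$ is polycyclic-by-finite, then each element of $U$ has a power in $F(\widetilde H)$.
\end{lemma}

\begin{proof}
Among the torsion-free normal subgroups $H_0$ of finite index in $H$, choose one for which $U=[H_0,H_0]$ has the least Hirsch length. Since $H_0$ is not nilpotent, $U\not\le Z(H)$.

By Mal'cev's theorem \cite{Ma}, $\widetilde H/F(\widetilde H)$ is virtually abelian. So $H$ has a normal subgroup $H_1\le H_0$ of finite index with $[H_1,H_1]\le F(\widetilde H)$. By the choice of $H_0$, the group $[H_1,H_1]$ has finite index in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pairs}]
Suppose that some two elements of $C$ generate an infinite group. We first find $a,b\in C$ and $u\in\gen{a,b}$ of infinite order such that
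\begin{equation}\label{eq:power}
\text{for each $y\in C$, a power of $u$ lies in $F(\gen{a,b,y})$.}
\end{equation}
If every three elements of $C$ generate a virtually nilpotent group, take any element of infinite order in an infinite group $\gen{a,b}$ with $a,b\in C$.

Otherwise, let $H$ be generated by three elements of $C$ and not virtually nilpotent, and take $U$ from Lemma \ref{lem:unip}. One of the three generators, say $a$, fails to commute with some $x\in U$. Put $b=a^x$ and $u=[a,x]$. Then $1\neq u\in U\cap\gen{a,b}$. For each $y\in C$ the group $\gen{H,y}$ is polycyclic and contains $\gen{a,b,y}$, so \eqref{eq:power} holds.

Now let $x\in G$ be arbitrary, and put $H_x=\gen{a,b,a^x,b^x}$. By \eqref{eq:power} and Lemma \ref{lem:test}, a power of $u$ lies in $F(H_x)$. The triple $(a^x,b^x,u^x)$ also satisfies \eqref{eq:power}, so a power of $u^x$ lies in $F(H_x)$ too. Proposition \ref{prop:virtual} gives $R(G)\ne1$, a contradiction.
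\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
For the first statement, factor out the largest polycyclic-by-finite normal subgroup. We must show that $G=1$.

Suppose that $G$ has an element of infinite order. If all two-generator subgroups are virtually nilpotent, such an element satisfies the hypothesis of Proposition \ref{prop:virtual}. Otherwise, apply Lemma \ref{lem:unip} to a two-generator subgroup $H$ that is not virtually nilpotent, and take $1\ne u\in U$. For each $x\in G$, a power of $u$ lies in $F(\gen{H,x})$, so the hypothesis of Proposition \ref{prop:virtual} holds again. In both cases $G$ has a nontrivial abelian normal subgroup, a contradiction.

Hence $G$ is periodic, and its two-generator subgroups are finite. By Strunkov's theorem \cite{St}, an infinite group whose two-generator subgroups are finite has an infinite abelian subgroup. This is impossible in a periodic noetherian group. So $G$ is finite, and $G=1$.

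For the second statement, $G/R(G)$ is finite by the first, and so it is solvable by Thompson's theorem \cite{Th}, \cite{Fl}.
\end{proof}

\section{Elements of prime order: a counting argument}\label{sec:count}

In Sections \ref{sec:count}, \ref{sec:comm} and \ref{sec:iso}, let $G$, $p$ and $C$ be as in Theorem \ref{th:prime}, and suppose, for a contradiction, that \emph{$C$ is infinite}. ``Almost all'' means ``all but finitely many''.

\begin{lemma}\label{lem:finite}
Every solvable subgroup $H$ generated by elements of $C$ is finite.
\end{lemma}

\begin{proof}
Suppose not, and let $j$ be least with $H/H^{(j+1)}$ infinite. Let $T/H^{(j+1)}$ be the torsion subgroup of $H^{(j)}/H^{(j+1)}$. Then $H/T$ is infinite. For $a\in C\cap H$ and $x\in H^{(j)}$, the element $[a,x]\in\gen{a,a^x}$ has finite order by Theorem \ref{th:pairs}, so it lies in $T$. Thus $H^{(j)}/T$ is a central subgroup of finite index in $H/T$. By Schur's theorem, $H/T$ has finite derived subgroup. Being generated by finitely many torsion elements, $H/T$ is finite, a contradiction.
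\end{proof}

So every four elements of $C$ generate a finite solvable group, and
\begin{equation}\label{eq:N}
C\cap N_G(B)\ \text{ is finite for every solvable subgroup } B\ne1 .
\end{equation}

We shall consider finite subgroups of $G$ that depend on a parameter. Such a subgroup is called \emph{bounded} if it takes only finitely many values. Note that this is stronger than having bounded order. A finite subgroup generated by elements of a fixed finite set is bounded, and so is any subgroup of a bounded one.

\begin{lemma}\label{lem:konig}
For $a\in C$, the set $\Gamma(a)=\{b\in C:\gen{a,b}\text{ is a $p$-group}\}$ is finite.
\end{lemma}

\begin{proof}
Consider the chains $\gen a=P_0<P_1<\dots<P_m$ in which $P_{i+1}=\gen{P_i,c_i}$ for some $c_i\in C\cap N_G(P_i)$. All their terms are finite $p$-groups. By \eqref{eq:N}, each chain has only finitely many extensions by one step, and there is no infinite chain. By K\"onig's lemma there are only finitely many chains. By Lemma \ref{lem:norm}, each group $\gen{a,b}$ with $b\in\Gamma(a)$ is the last term of one of them.
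\end{proof}

\begin{lemma}\label{lem:coprime}
Let $a\in C$ centralize a subgroup $E\cong\mathbb Z_r^2$, where $r$ is a prime. Let $K$ run over the finite solvable subgroups of order prime to $pr$ that are normalized by $E$ and $a$. Then $[K,a]$ is bounded.
\end{lemma}

\begin{proof}
Put $K_1=\gen{[C_K(e),a]:1\ne e\in E}$. This group is generated by elements $a^{-1}c$ with $c\in C\cap C_G(e)$, so it is bounded by \eqref{eq:N}. It suffices to prove that $K=C_K(a)K_1$, for then $[K,a]=[K_1,a]\le K_1$.

This equality is a general fact about coprime action, and we use induction on $|K|$. Let $V\le K$ be a minimal normal subgroup of $KE\gen a$. Fixed points in $K/V$ are images of fixed points in $K$, so $K=C_K(a)VK_1$ by induction. The group $V$ is abelian, $V=C_V(a)[V,a]$, and $[V,a]\le K_1$ by \eqref{eq:gen}. The equality follows.
\end{proof}

The next lemma is the main tool in both of the cases that follow.

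\begin{lemma}\label{lem:count}
Let $A$ be generated by three elements of $C$. For each $y\in C$, let $L_y$ be a normal subgroup of $H_y=\gen{A,y}$, and suppose that $W_y=[L_y,A]$ is bounded. Then, for almost all $y$,
\[
a^{L_y}=aW_y\qquad\text{for every } a\in C\cap A .
\]
For these $y$, no $a\in C\cap A$ centralizes a nontrivial $p'$-element of $W_y$.
\end{lemma}

\begin{proof}
Let $X$ be the set of elements of $C$ that centralize a nontrivial element of some $W_y$. By \eqref{eq:N}, $X$ is finite.

Fix $a\in C\cap A$. If $a^{H_y}\subseteq X$, then $y$ normalizes $\gen{a^{H_y}}$, which is one of finitely many nontrivial solvable groups. By \eqref{eq:N} this happens for only finitely many $y$. For any other $y$, there is $x\in H_y$ with $a^x\notin X$. Then $W_y\cap C_{L_y}(a^x)=1$, and since $L_y$ is normal in $H_y$,
\[
|W_y|\le|L_y:C_{L_y}(a^x)|=|L_y:C_{L_y}(a)|=|a^{L_y}| .
\]
As $a^{L_y}\subseteq aW_y$, the two sets are equal.

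If a $p'$-element $w\in W_y$ commutes with $a$, then $aw$ is conjugate to $a$. So it has order $p$, and $w=1$.
\end{proof}

\section{Classes with commuting elements}\label{sec:comm}

\begin{prop}\label{prop:comm}
No two elements of $C$ generate a subgroup isomorphic to $\mathbb Z_p^2$.
\end{prop}

We need a source of bounded subgroups.

\begin{lemma}\label{lem:L}
Let $A$ be a finite subgroup generated by elements of $C$ and containing a copy of $\mathbb Z_p^2$. Let $H$ run over the finite solvable subgroups containing $A$, and put $L=O_{p',p}(H)$. Then $[L,A]$ and $\gen{C\cap L}$ are bounded.
\end{lemma}

\begin{proof}
It suffices to show that $\gen{C\cap L\gen a}$ is bounded for each $a\in C\cap A$, because this group contains $[L,a]$ and $C\cap L$.

Put $K=O_{p'}(H)$, and let $S$ be a Sylow $p$-subgroup of $L\gen a$ containing $a$. Then $L\gen a=KS$, so each element of $C\cap L\gen a$ is conjugate under $K$ to an element of $C\cap S$. Hence
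\[
\gen{C\cap L\gen a}=\gen{\,b,\ [K,b] : b\in C\cap S\,}.
\]
The set $C\cap S$ lies in the finite set $\Gamma(a)$.

In a finite $p$-group with more than one subgroup of order $p$, every element of order $p$ lies in a copy of $\mathbb Z_p^2$. We apply this to $\gen{a,b}$ if $b\notin\gen a$, and to a Sylow $p$-subgroup of $A$ containing $a$ otherwise. Thus for each $b\in\Gamma(a)$ we can fix $E_b\cong\mathbb Z_p^2$ with $b\in E_b\le\gen{A,b}$. If $b\in H$, then $E_b$ normalizes $K$, and $[K,b]$ is bounded by Lemma \ref{lem:coprime}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
Suppose that $a,b\in C$ generate $\mathbb Z_p^2$.

\smallskip
\emph{Step 1. There is $z\in C_G(a)\setminus\gen a$ of order $p$ with $a\gen z\subseteq C$.}

For $y\in C$, put $H=\gen{a,b,y}$, $L=O_{p',p}(H)$ and $W=[L,\gen{a,b}]$. The group $\gen{C\cap L}$ is bounded by Lemma \ref{lem:L} and is normalized by $y$. By \eqref{eq:N}, it is trivial for almost all $y$. Using also Lemma \ref{lem:count}, choose $y$ with $a\notin L$ and $a^L=aW$.

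By the Hall--Higman lemma, $a$ does not centralize $L/O_{p'}(H)$. So $p$ divides $|W|$, and hence $|C_W(a)|$. Take $z\in C_W(a)$ of order $p$. Then $a\gen z\subseteq aW\subseteq C$, and $z\notin\gen a$ because $1\notin C$.

\smallskip
Put $E=\gen{a,z}=\gen{a,az}$. Its subgroups of order $p$ are $\gen z$ and the groups $\gen c$ with $c\in a\gen z$. Let $y_1\in C$ be arbitrary, and put $A=\gen{a,az,y_1}$. We shall prove that $z\in F(A)$, which contradicts Proposition \ref{prop:test}.

For $y\in C$, now put
\[
H=\gen{A,y},\quad K=O_{p'}(H),\quad L=O_{p',p}(H),\quad W=[L,A].
\]
By Lemmas \ref{lem:L} and \ref{lem:count}, we can choose $y$ so that $c^L=cW$ for every $c\in a\gen z$. Below, $c$ always denotes an element of $a\gen z$.

\smallskip
\emph{Step 2. The element $z$ centralizes $K$.}

The group $[K,E]$ is a $p'$-subgroup of $W$, so no $c$ centralizes a nontrivial element of it. By \eqref{eq:gen}, $z$ centralizes $[K,E]$. Hence $[K,z]=[[K,z],z]=1$.

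\smallskip
\emph{Step 3. The element $z$ lies in $L$.}

The group $H/L$ acts faithfully on the Frattini quotient $V$ of $L/K$. Let $V_0$ be the image of $W$ in $V$. Since $c^L=cW$, we have $[V,c]=V_0$ for every $c$. Put $Q=O_{p'}(H/L)$, and let $Q_0$ be the stabilizer of $V_0$ in $Q$. Then $Q_0$ is $E$-invariant and contains $C_Q(c)$ for every $c$.

Fix $c$ and put $Q_1=[Q_0,c]$. All $Q_0$-conjugates of the image of $c$ act trivially on $V/V_0$. Therefore $[V,Q_1]\le V_0=[V,c]$. Projecting along the $c$-invariant decomposition $V=[V,Q_1]\oplus C_V(Q_1)$, we get
\[
[V,Q_1]=[[V,Q_1],c].
\]
As $c-1$ is nilpotent on $V$, this forces $[V,Q_1]=0$, so $Q_1=1$.

Thus every $c$ centralizes $Q_0$, and so does $z$. In particular, $C_Q(c)\le C_Q(z)$ for every $c$. By \eqref{eq:gen}, $z$ centralizes $Q$. Since $O_p(H/L)=1$, the image of $z$ lies in the $p'$-group $Q$. So it is trivial.

\smallskip
Finally, $C_L(K)$ is a central extension of $Z(K)$ by a $p$-group, so it has a normal Sylow $p$-subgroup. By Steps 2 and 3 this subgroup contains $z$. Hence $z\in O_p(H)\cap A\le F(A)$, as required.
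\end{proof}

\section{Modules for coprime extensions}\label{sec:mod}

This section concerns finite groups only. Let $A=KP$ be a finite solvable group, where $P=\gen a$ has prime order $p$ and $K=[K,P]$ is a normal $p'$-subgroup. Thus $A$ is generated by the conjugates of $P$. We call $A$ \emph{good} if $p$ is odd, or if $p=2$ and $K$ has no normal subgroup of index $3$. These conditions pass to nontrivial quotients of $A$.

\begin{prop}\label{prop:mod}
Let $V$ be a nontrivial irreducible $A$-module over a finite field of characteristic different from $p$.
\begin{enumerate}
\item[(i)] If $A$ is good, then $\dim[V,P]>\frac13\dim V$.
\item[(ii)] If $A$ is generated by three conjugates of $P$ and $C_V(P)=0$, then $h(A/C_A(V))\le d(p)$, where $d(p)$ depends only on $p$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $V$ is faithful and that $K\ne1$. Over the algebraic closure, $V$ is a sum of Galois conjugate irreducible modules, and we replace $V$ by one of them. For (i) we use induction on $|A|$. Put $\delta=\dim[V,P]/\dim V$.

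\smallskip
\emph{Case 1. $V$ is imprimitive.}
Write $V$ as a direct sum of more than one subspace, permuted primitively by $A$. Then $P$ has an orbit of length $p$ on the summands. So $C_V(P)\ne0$, and only (i) needs proof. If $P$ fixes a proportion $f$ of the summands, then
\[
\delta\ge(1-1/p)(1-f),
\]
and we may assume that $f>0$.

The permutation group induced by $A$ is $U\rtimes D$, where $U$ is a faithful irreducible $D$-module, and the point stabilizer $D$ may be taken to contain the image of $P$. Then $U$ is a $p'$-group and $f=1/|[U,P]|$, with $1<|[U,P]|\equiv1\pmod p$. Hence $\delta>1/3$ unless $p=2$ and $|[U,P]|=3$.

In that case, induction gives $\dim U\le2$, so $D\le\GL_2(3)$. The image of $K$ in $D$ has odd order, so it is a normal $3$-subgroup of $D$, and hence trivial. Thus $|U|=3$ and $K$ maps onto $U$. This is impossible for good $A$.

\smallskip
\emph{Case 2. $V$ is primitive.}
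Every abelian normal subgroup of $A$ consists of scalars and lies in $Z=Z(A)$, which is a $p'$-group. Let $S=N/Z$ be a minimal normal subgroup of $A/Z$, an elementary abelian $r$-group. Then $Z(N)=Z$, so commutation defines a nondegenerate $A$-invariant alternating form $(\ ,\ )$ on $S$. It follows that $S$ is a nontrivial irreducible $A$-module, and that $r$ differs from $p$ and from the characteristic of $V$. The subspace $[S,P]$ is nonzero and nondegenerate.

Suppose that $S_1\le[S,P]$ is a totally isotropic $P$-submodule. Its preimage in $N$ is abelian and equals $Z\times B$, where $B\cong S_1$ is $P$-invariant. By nondegeneracy, $N$ permutes the $B$-eigenspaces of $V$ transitively, and all characters of $B$ occur. Also $P$ permutes the nontrivial characters of $B$ freely. Therefore
\begin{equation}\label{eq:free}
V\text{ has a free $P$-submodule of dimension }(1-1/|S_1|)\dim V .
\end{equation}

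\emph{Proof of} (i) \emph{for $p$ odd.}
If $(v,va)=0$ for all $v\in[S,P]$, then polarization shows that $a=a^{-1}$ on $[S,P]$, which is false. So $(v,va)\ne0$ for some $v\in[S,P]$. This $v$ is the image of an element $x=[a,n]$ with $n\in N$. The group $\gen{a,a^n}$ contains the nontrivial scalar $[x,x^a]$. Hence $C_V(a)\cap C_V(a^n)=0$, and $\delta\ge1/2$.

\emph{Proof of} (i) \emph{for $p=2$.}
Every subspace of $[S,P]$ is $P$-invariant. Let $\dim[S,P]=2e$. Applying \eqref{eq:free} to a maximal totally isotropic subspace, we get $\delta\ge\frac12(1-r^{-e})$. So we may assume that $r=3$ and $e=1$.

By induction $\dim S<6$, so $A/C_A(S)$ embeds in $\Sp_4(3)$, a group of order $2^7\cdot3^4\cdot5$. The image of $K$ has odd order and no nontrivial normal $3$-subgroup, so its order is $1$ or $5$. Order $1$ would give $\dim S=1$, which is impossible. Order $5$ would give a dihedral subgroup of order $10$ in $\Sp_4(3)$. However, an element of order $5$ in $\Sp_4(3)$ lies, together with its centralizer and an element inverting it, in a subgroup $\SL_2(9)$. All elements inverting it therefore lie in $\SL_2(9)$, whose only involution is central. This completes the proof of (i).

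\emph{Proof of} (ii).
If $\dim[S,P]>2(p-1)$, then by the Chevalley--Warning theorem the quadratic equations $(v,va^i)=0$, $1\le i<p$, have a nonzero solution $v\in[S,P]$. It generates a totally isotropic $P$-submodule, and \eqref{eq:free} contradicts $C_V(P)=0$. As $S$ is the sum of three conjugates of $[S,P]$, we conclude that $\dim S\le6(p-1)$. By Zassenhaus's theorem on solvable linear groups, the derived length of $A/C_A(S)$ is at most a function of $p$.

Let $M/Z$ be the socle of $A/Z$, and let $M_1=C_A(M/Z)$ be the intersection of all the groups $C_A(S)$. Since $Z(M)=Z$, the normal subgroup $C_A(M)/Z$ meets $M/Z$ trivially, so $C_A(M)=Z$. Thus $M_1/Z$ embeds in $\Hom(M/Z,Z)$, and $M_1$ is nilpotent. This proves (ii).
\end{proof}

\section{Classes without commuting elements}\label{sec:iso}

We return to the setting of Section \ref{sec:count}. By Proposition \ref{prop:comm}, commuting elements of $C$ generate the same subgroup.

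\begin{lemma}\label{lem:struct}
Let $H$ be a solvable subgroup generated by elements of $C$, let $a\in C\cap H$, and put $K=O_{p'}(H)$. Then $H=K\gen a$ and $K=[K,a]$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $H$ containing $a$. An element of $C$ that normalizes $\gen a$ centralizes $a$, and so lies in $\gen a$. By Lemma \ref{lem:norm}, $C\cap S\subseteq\gen a$. Thus $\gen a$ is normal, hence central, in $S$. By the Hall--Higman lemma, $a\in O_{p',p}(H)$.

This applies to all elements of $C\cap H$, so $H=KS$. Every element of $C\cap H$ is then conjugate under $K$ into $\gen a$. Hence $H=\gen{a^K}=[K,a]\gen a$.
\end{proof}

So the results of Section \ref{sec:mod} apply to these subgroups. Let $\mathcal A$ be the set of subgroups generated by three elements of $C$. The next two lemmas contradict each other.

\begin{lemma}\label{lem:unbounded}
The good members of $\mathcal A$ have arbitrarily large Fitting height.
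\end{lemma}

\begin{proof}
\emph{Step 1. Some good member of $\mathcal A$ has Fitting height at least $2$.}

Choose $a,b\in C$ with $b\notin\gen a$. By Lemma \ref{lem:struct}, $\gen{a,b}$ is not nilpotent, which settles the case of odd $p$.

Let $p=2$. Products of two elements of $C$ have odd order. If one of these orders is divisible by a prime $m\ge5$, we obtain a dihedral member of $\mathcal A$ of order $2m$, and it is good.

Suppose instead that all these products are $3$-elements. For $y\in C$, write $\gen{a,b,y}=K\gen a$ and put $\bar K=K/O_3(K)$. For $x\in F(\bar K)$, the commutator $[a,x]$ is a $3$-element of the $3'$-group $F(\bar K)$, so it is trivial. Hence $\bar K=[\bar K,a]$ centralizes $F(\bar K)$. This gives $\bar K=F(\bar K)$, and then $\bar K=[\bar K,a]=1$. So $ab\in K\le F(\gen{a,b,y})$ for all $y$, contrary to Proposition \ref{prop:test}.

\smallskip
Now let $A=\gen{a_1,a_2,a_3}\in\mathcal A$ be good, with $a_i\in C$ and $h(A)=n\ge2$. Put $a=a_1$ and $K=O_{p'}(A)$. We construct a good member of $\mathcal A$ of Fitting height greater than $n$.

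\smallskip
\emph{Step 2. A primitive section of Fitting height $n+1$.}

Let $\Psi$ be the last nontrivial term of the lower Fitting series of $A$. Then $\Psi\le F(A)$, and a quotient of $A$ has Fitting height $n$ whenever the image of $\Psi$ in it is nontrivial. Since $n\ge2$, the group $\Psi$ is not central in $A=\gen{a^A}$. Choose $x\in\Psi$ with $u=[a,x]\ne1$. By Proposition \ref{prop:test}, there is $y\in C$ with $u\notin F(\gen{a,a^x,y})$. So $u$ is not Engel in $H=\gen{A,y}$.

Take a chief series of $H$ through $O_{p'}(H)$, and refine it so that its factors are irreducible $A$-modules. Then $u$ acts nontrivially on some factor $V=X/X_0$, which is a $p'$-group. The group $\bar A=A/C_A(V)$ has Fitting height $n$.

Since $u\in F(A)$ centralizes all chief factors of $A$, we cannot have $(A\cap X)X_0=X$. So $A\cap X\le X_0$. Hence $XA$ maps onto
\[
J=V\rtimes\bar A .
\]
As $V$ is a faithful irreducible $\bar A$-module, $F(J)=V$ and $h(J)=n+1$. All complements to $V$ in the primitive solvable group $J$ are conjugate, so there are at most $|V|$ of them.

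\smallskip
\emph{Step 3. The group $J$ is generated by three conjugates of $\gen{\bar a}$.}

Consider the triples $(\bar a_1^{v_1},\bar a_2^{v_2},\bar a_3^{v_3})$ with $v_i\in V$. The groups $\gen{a_i}$ are conjugate in $A$, so there are $|[V,a]|^3$ such triples. By Proposition \ref{prop:mod}(i), this number exceeds $|V|$. Each triple generates either $J$ or a complement to $V$, and a complement contains at most one of the triples. So some triple generates $J$. After conjugating it, we may assume that its first entry is $\bar a$.

\smallskip
\emph{Step 4. Lifting.}

Let $A^*$ be minimal among the subgroups of $XA$ that contain $a$ and map onto $J$. The triple from Step 3 lifts to a triple consisting of $a$ and two $A^*$-conjugates of powers of $a$. By minimality, these elements generate $A^*$. So $A^*\in\mathcal A$ and $h(A^*)\ge n+1$.

Suppose that $p=2$, and put $K^*=O_{2'}(A^*)$. The image $\bar K$ of $K$ in $\bar A$ is nontrivial, because $n\ge2$. So $[V,\bar K]=V$, and $V\bar K$ has no normal subgroup of index $3$. Therefore $O^3(K^*)$ maps onto $V\bar K$, and $O^3(K^*)\gen a$ maps onto $J$. By minimality, $K^*=O^3(K^*)$. So $A^*$ is good.
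\end{proof}

\begin{lemma}\label{lem:bounded}
Every $A\in\mathcal A$ satisfies $h(A)\le\max\{8,\,d(p)+2\}$.
\end{lemma}

\begin{proof}
Write $A=K\gen a$ as in Lemma \ref{lem:struct}, and suppose that $h(A)\ge9$. By a theorem of Turull \cite{Tu}, an automorphism $a$ of prime order $p$ of a finite solvable $p'$-group $K$ satisfies $h(K)\le h(C_K(a))+2$. So $D=C_K(a)$ has Fitting height at least $6$.

We claim that $D$ contains copies of $\mathbb Z_r^2$ and $\mathbb Z_s^2$ for two distinct primes $r,s$. Otherwise there is a prime $r$ such that $F(D/O_r(D))$ is a direct product of groups of coprime orders, each cyclic or generalized quaternion. Its automorphism group is then a direct product of abelian groups, $2$-groups and possibly $S_4$. This gives $h(D)\le5$, and the claim follows.

For $y\in C$, put $H=\gen{A,y}$ and $L=F(H)$. By Lemma \ref{lem:struct}, $L$ is a $p'$-group. Apply Lemma \ref{lem:coprime} to $O_{r'}(L)$ with $E\cong\mathbb Z_r^2$, and to $O_r(L)$ with $E\cong\mathbb Z_s^2$. We find that $[L,a]$ is bounded. Hence so is $W=[L,A]$, which is generated by the $A$-conjugates of $[L,a]$. By Lemma \ref{lem:count}, we can choose $y$ so that $C_W(a)=1$.

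Take a chief series of $LA$ through $W$ and $L$. Its factors $V$ inside $L$ are centralized by $L$, so they are irreducible $A$-modules. Those above $W$ are trivial modules. Those inside $W$ satisfy $C_V(a)=0$, by coprimality. By Proposition \ref{prop:mod}(ii), $A$ has a normal subgroup $N$ that centralizes all these factors and satisfies $h(A/N)\le d(p)$.

The group $N/C_N(L)$ stabilizes a normal series of $L$, so it is nilpotent. Also $C_N(L)\le Z(L)$, because $L=F(H)$. Therefore $h(A)\le d(p)+2$.
\end{proof}

Lemmas \ref{lem:unbounded} and \ref{lem:bounded} show that $C$ cannot be infinite. This proves Theorem \ref{th:prime}, and with it Theorem \ref{th:main}. \qed

\end{document}
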